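\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Dilations, barycenters and square functions]{Dilations, barycenters and square functions for the regularized distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 28A75. Secondary: 42B20, 42B37}
\keywords{Uniform rectifiability, regularized distance, square function estimates}
\maketitle

\begin{abstract}
David, Engelstein and Mayboroda proved that an Ahlfors regular set of any co-dimension is uniformly rectifiable exactly when its regularized distance $D$ satisfies a square function estimate for the oscillation of $|\nabla D|$. We give a short proof, based on two identities. The first says that $\nabla D$ points away from a barycenter of the measure. The second expresses the failure of $D$ to be homogeneous about a point through a linear functional of the measure, which vanishes on every flat measure through that point. We also recover the characterization of rectifiability by non-tangential limits of $|\nabla D|$.
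\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of David and Semmes \cite{DS1,DS2}, a recurring question in geometric measure theory has been which analytic estimates force a set to be uniformly rectifiable. The best known candidate is the $L^2$ boundedness of the Riesz transform. It was shown to suffice in dimension one in \cite{MMV} and in co-dimension one in \cite{NTV}; the remaining cases were announced only recently \cite{O}.

In 2018 David, Engelstein and Mayboroda \cite{DEM} found a criterion that works in all dimensions and co-dimensions at once, phrased in terms of the regularized distance of \cite{DFM}. It has since been extended to other kernels \cite{EJM} and used to characterize uniform rectifiability by Green functions \cite{FL}. The purpose of this paper is to give a short proof of that criterion.

We begin with notation. Let $0<d<n$, where $d$ is not assumed to be an integer. Let $\mu$ be a $d$-Ahlfors regular measure on $\R^n$ with support $E$, that is,
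\begin{equation}\label{e:AR}
C_0^{-1}r^d\le \mu(B(Q,r))\le C_0r^d \quad\text{for } Q\in E,\ r>0.
\end{equation}
Thus $E$ is unbounded, as in \cite{DEM}. The measure $\mu$ is comparable to $\H^d|_E$, so $E$ has empty interior. Set $\Omega=\R^n\sm E$ and $\delta(x)=\dist(x,E)$. By \eqref{e:AR}, $\mu(B(x,r))\lesssim r^d$ for every ball, and $\mu(B(x,r))\gtrsim r^d$ when $r\ge2\delta(x)$.

\begin{defi}
Let $d$ be an integer. The set $E$ is rectifiable if countably many Lipschitz images of $\R^d$ cover $\H^d$-almost all of it. It is uniformly rectifiable if there are $\theta,M>0$ such that, for all $Q\in E$ and $r>0$, some $M$-Lipschitz image of a ball of radius $r$ in $\R^d$ meets $E\cap B(Q,r)$ in a set of $\H^d$-measure at least $\theta r^d$.
\end{defi}

\subsection{The regularized distance and the main theorem}

Fix $\alpha>0$ and write $s=d+\alpha$. Unless we say otherwise, implicit constants depend only on $n$, $d$, $\alpha$ and $C_0$. For $x\in\Omega$ set
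\[
R(x)=\int|x-y|^{-s}\,d\mu(y),\qquad D(x)=R(x)^{-1/\alpha}.
\]
Summing over dyadic annuli gives $\int|x-y|^{-d-\beta}d\mu(y)\simeq_\beta\delta(x)^{-\beta}$ for every $\beta>0$. Hence $D$ is smooth on $\Omega$, and
\begin{equation}\label{e:size}
D\simeq\delta,\qquad |\nabla D|\lesssim1,\qquad |\nabla^2D|\lesssim\delta^{-1}.
\end{equation}
The oscillation of $|\nabla D|$ is measured by either of the functions
\[
F=\delta\,\big|\nabla(|\nabla D|^2)\big|=2\delta\,|\nabla^2D\,\nabla D|,
\qquad \wt F=\delta\,\big|\nabla(|\nabla D|)\big|.
\]
We put $\wt F=0$ where $\nabla D=0$. Then $F=2|\nabla D|\wt F$, and $F\lesssim\wt F\lesssim1$ by \eqref{e:size}.

These quantities are scale invariant. The measure $\mu_{z,r}(S)=r^{-d}\mu(z+rS)$ also satisfies \eqref{e:AR}, and its regularized distance is $r^{-1}D(z+r\,\cdot)$.

\begin{defi}
A measure $\lambda$ on $\Omega$ is a Carleson measure if $\lambda(B(X,\rho))\le C\rho^d$ for some $C$ and all $X\in E$, $\rho>0$. A set $Z\subset\Omega$ is a Carleson set if $\mathbf 1_Z\,\delta^{d-n}dx$ is a Carleson measure.
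\end{defi}

The following statement contains the main theorem of \cite{DEM} (Theorem 1.4 there), together with its refinements (Theorems 2.1 and 4.1 and Corollary 2.2).

\begin{thm}\label{t:main}
Let $0<d<n$ and $\alpha>0$, and let $\mu$ be $d$-Ahlfors regular with support $E$. The following are equivalent.
\begin{enumerate}
\item[(i)] $d$ is an integer and $E$ is uniformly rectifiable.
\item[(ii)] $F^2\delta^{d-n}dx$ is a Carleson measure (the usual square function estimate, or USFE).
\item[(iii)] $Z(\varepsilon)=\{x\in\Omega: F(x)>\varepsilon\}$ is a Carleson set for every $\varepsilon>0$ (the weak USFE).
\end{enumerate}
The same is true with $\wt F$ in place of $F$.
\end{thm}

Since (i) does not involve $\alpha$, the USFE holds for one $\alpha$ if and only if it holds for all. Chebyshev's inequality shows that (ii) implies (iii), and $F\lesssim\wt F$. So it is enough to prove that (i) implies (ii) for $\wt F$, which we do in Section \ref{s:direct}, and that (iii) for $F$ implies (i), which we do in Sections \ref{s:rigid} and \ref{s:converse}.

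In Section \ref{s:nt} we deduce the qualitative companion \cite[Theorem 1.5]{DEM}. We say that $f$ has the non-tangential limit $L$ at $Q\in E$ if, for every $\eta\in(0,1)$, $f(x)\to L$ as $x\to Q$ in the cone $\{x\in\Omega:\delta(x)\ge\eta|x-Q|\}$.

\begin{thm}\label{t:nt}
In the setting of Theorem \ref{t:main}, $|\nabla D|$ has a non-tangential limit at $\mu$-almost every point if and only if $d$ is an integer and $E$ is rectifiable.
\end{thm}

\subsection{Two identities}

A flat measure is a measure $c\H^d|_P$, where $c\ge0$ and $P$ is an affine $d$-plane. For a nonzero flat measure, $D$ is a multiple of the distance to $P$, so it is homogeneous of degree one about every point of $P$. This suggests measuring the error in Euler's identity. For $x\in\Omega$ and $p\in\R^n$, set
\begin{equation}\label{e:Lambda}
\Lambda_p(x)=(x-p)\cdot\nabla D(x)-D(x),
\quad\text{so that}\quad
\nabla\Lambda_p(x)=\nabla^2D(x)\,(x-p).
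\end{equation}
We also need a barycenter of $\mu$ and the generator of dilations about $p$:
\[
b(x)=\frac{\int y\,|x-y|^{-s-2}d\mu(y)}{\int|x-y|^{-s-2}d\mu(y)},
\qquad
\cL_pg(y)=(y-p)\cdot\nabla g(y)+d\,g(y).
\]

\begin{lem}\label{l:id}
Let $x\in\Omega$, $p\in\R^n$ and $g_x(y)=|x-y|^{-s}$. Then
\begin{align}
\nabla D(x)&=\kappa(x)\,\big(x-b(x)\big),\quad\text{where } \kappa(x)\simeq\delta(x)^{-1},\label{e:bary}\\
\Lambda_p(x)&=\alpha^{-1}D(x)^{1+\alpha}\int\cL_pg_x\,d\mu.\label{e:euler}
\end{align}
Moreover, if $\nu=c\H^d|_P$ is flat and $p\in P$, then
\begin{equation}\label{e:flat}
\int\cL_pg\,d\nu=0\quad\text{for all } g\in C_c^\infty(\R^n).
\end{equation}
\end{lem}

\begin{proof}
We have $\nabla D=-\alpha^{-1}D^{1+\alpha}\nabla R$ and $\nabla R(x)=-s\int(x-y)|x-y|^{-s-2}d\mu(y)$. This gives \eqref{e:bary} with $\kappa=\frac s\alpha D^{1+\alpha}\int|x-y|^{-s-2}d\mu(y)$.

It also gives $\Lambda_p=-\alpha^{-1}D^{1+\alpha}\big[(x-p)\cdot\nabla R+\alpha R\big]$. Write $x-p=(x-y)+(y-p)$, and use $(x-y)\cdot\nabla_xg_x=-sg_x$ and $\nabla_xg_x=-\nabla_yg_x$. We find $(x-p)\cdot\nabla_xg_x+\alpha g_x=-\cL_pg_x$, and \eqref{e:euler} follows.

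Finally, on $P$ the function $\cL_pg$ is the divergence of the compactly supported tangent field $(y-p)g(y)$. This proves \eqref{e:flat}.
\end{proof}

\subsection{Comparison with earlier work}

Our overall plan is that of \cite{DEM}, and Theorem \ref{t:main} rests on the same two outside results. These are Tolsa's Carleson estimate for the $\alpha$-numbers \cite{To} and the bilateral weak geometric lemma of David and Semmes \cite{DS2}. We state them below as Theorems \ref{t:tolsa} and \ref{t:bwgl}. No result of \cite{DEM} is used.

The main change is in the direct implication. Since $F$ is nonlinear in $\mu$, the proof in \cite{DEM} compares $\mu$ with one flat measure at all scales. This requires an estimate for the distance between the flat measures of consecutive scales, for which it refers to \cite{DFM}. It also requires two-sided bounds on their densities, a plane that avoids the point of evaluation, and a separate choice at scales where $\mu$ is far from flat. The integral in \eqref{e:euler} is linear in $\mu$, so each scale can be tested against its own flat measure. All those steps then disappear, and we only have to follow one point from scale to scale.

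Testing each dyadic piece of a kernel against its own flat measure is Tolsa's method for odd kernels \cite{To}. When $p\in E$ and $g$ is radial about $p$, the integral $\int\cL_pg\,d\mu$ is the smooth square function of Chousionis, Garnett, Le and Tolsa \cite{CGLT}.

In the converse, we keep from \cite{DEM} the observation that if $F=0$, then the gradient lines of $D$ are straight and yield half-spaces containing $E$. This is related to the classical convexity of Chebyshev sets; see \cite{Bor}. From there \eqref{e:bary} shows at once that $E$ is a plane. This replaces the Lipschitz estimate for the nearest point projection and the second order analysis at the edge of a convex set in \cite{DEM}. Finally, we run the compactness argument under an integral hypothesis, much as in \cite[Section 3]{CGLT}, so no covering lemma is needed.

\section{Uniformly rectifiable sets satisfy the square function estimate}\label{s:direct}

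\begin{thm}\label{t:direct}
If $d$ is an integer and $E$ is uniformly rectifiable, then $\wt F^2\delta^{d-n}dx$ is a Carleson measure.
\end{thm}

We first recall Tolsa's numbers, which we denote by $a$ because $\alpha$ is taken. Set
\[
\cD_{z,r}(\mu,\nu)=r^{-d-1}\sup_f\Big|\int f\,(d\mu-d\nu)\Big|,
\qquad a(z,r)=\inf_{\nu\text{ flat}}\cD_{z,r}(\mu,\nu),
\]
where $f$ ranges over the $1$-Lipschitz functions that vanish outside $B(z,r)$. Taking $\nu=0$ shows that $a\lesssim1$. The definition also gives
\begin{equation}\label{e:mono}
a(z,r)\le(t/r)^{d+1}a(w,t)\quad\text{when } B(z,r)\subset B(w,t).
\end{equation}

\begin{thm}[Tolsa {\cite[Theorem 1.2]{To}}]\label{t:tolsa}
If $E$ is uniformly rectifiable, there is a constant $C_1$ such that
\[
\int_{B(X,\rho)}\int_0^\rho a(Q,t)^2\,\frac{dt}t\,d\mu(Q)\le C_1\rho^d
\quad\text{for } X\in E,\ \rho>0.
\]
\end{thm}

Tolsa states this with dyadic cubes; the version above follows from his by \eqref{e:mono}. Theorem \ref{t:direct} will be a consequence of the following pointwise bound, which uses only Ahlfors regularity.

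\begin{lem}\label{l:key}
If $d$ is an integer and $x\in\Omega$, then $\wt F(x)\lesssim\sum_{k\ge2}2^{-k\alpha}a(x,2^k\delta(x))$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:direct}]
Let $x\in\Omega$, write $\delta=\delta(x)$, and let $Q\in E\cap B(x,2\delta)$. By \eqref{e:mono}, $a(x,2^k\delta)\lesssim a(Q,t)$ for $2^{k+1}\delta\le t\le2^{k+2}\delta$. So Lemma \ref{l:key} and Cauchy--Schwarz give
\[
\wt F(x)^2\lesssim\int_{8\delta}^\infty(\delta/t)^\alpha\,a(Q,t)^2\,\frac{dt}t.
\]
Average over $Q$. Since $\mu(B(x,2\delta))\gtrsim\delta^d$ and $\delta\le|x-Q|<2\delta$, we get
\[
\wt F(x)^2\delta^{d-n}\lesssim\int_{B(x,2\delta)}\int_{|x-Q|}^\infty|x-Q|^{\alpha-n}\,t^{-\alpha}\,a(Q,t)^2\,\frac{dt}t\,d\mu(Q).
\]
If $X\in E$ and $x\in B(X,\rho)$, then $Q\in B(X,3\rho)$ and $|x-Q|\le\min(t,2\rho)$ in this integral. Integrating first in $x$, we obtain
\[
\int_{\Omega\cap B(X,\rho)}\wt F^2\delta^{d-n}dx
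\lesssim\int_{B(X,3\rho)}\int_0^\infty\min(1,\rho/t)^\alpha\,a(Q,t)^2\,\frac{dt}t\,d\mu(Q).
\]
This is $\lesssim(C_1+1)\rho^d$, by Theorem \ref{t:tolsa} for $t<3\rho$ and by $a\lesssim1$ for $t\ge3\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
By scale invariance we may assume that $x=0$ and $\delta(0)=1$. For $k\ge2$ let $B_k=B(0,2^k)$, and let $\nu_k=c_k\H^d|_{P_k}$ be any flat measure. Set
\[
a_k=\cD_{0,2^k}(\mu,\nu_k),\qquad A=\sum_{k\ge2}2^{-k\alpha}a_k.
\]
We prove that $\wt F(0)\lesssim A$; the lemma follows by taking the infimum over the $\nu_k$. By the definition of $a_k$,
\begin{equation}\label{e:test}
\Big|\int f\,d\mu\Big|\le2^{k(d+1)}a_k\Lip(f)
\quad\text{if $f=0$ outside $B_k$ and }\int f\,d\nu_k=0.
\end{equation}

Let $p_k$ be the point of $P_k$ nearest to $0$, and let $p=p_2$. We may assume that $p_k\in B_k$. Otherwise we replace $\nu_k$ by the zero measure on a plane through $0$, which does not change $a_k$. On $P_k$, the reflection $y\mapsto2p_k-y$ preserves both $\nu_k$ and $|y|$. Hence
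\begin{equation}\label{e:radial}
\int(y-p_k)\,\psi(y)\,d\nu_k(y)=0\quad\text{for every radial }\psi\in C_c(\R^n).
\end{equation}

Fix a radial $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(0,1/2)$, and let $\varphi_k(y)=\varphi(2^{-k}y)$. Set $\chi_2=\varphi_2-\varphi$, and $\chi_k=\varphi_k-\varphi_{k-1}$ for $k\ge3$. Then $\chi_k$ is radial and supported in $\{2^{k-3}\le|y|<2^k\}$, and $\sum_k\chi_k=1$ near $E$.

\medskip\noindent{\bf The points $p_k$ move slowly.}
For $j=k$ and $j=k+1$, apply \eqref{e:test} and \eqref{e:radial} at scale $j$ to the coordinates of $(y-p_j)\varphi_k$. We get
\[
\Big|\int(y-p_j)\varphi_k\,d\mu\Big|\lesssim2^{k(d+1)}a_j.
\]
Subtract, and use $\int\varphi_k\,d\mu\gtrsim2^{kd}$. This gives $|p_{k+1}-p_k|\lesssim2^k(a_k+a_{k+1})$. Thus $|p_k-p|\lesssim\sum_{2\le j\le k}2^ja_j$, and exchanging the order of summation yields
\begin{equation}\label{e:drift}
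\sum_{k\ge2}2^{-k(\alpha+1)}|p_k-p|\lesssim A.
\end{equation}

\medskip\noindent{\bf The barycenter is close to $p$.}
The function $w_k=\chi_k|y|^{-s-2}$ is radial, and $(y-p_k)w_k$ has Lipschitz constant $\lesssim2^{-k(s+2)}$. Writing $y-p=(y-p_k)+(p_k-p)$ and using \eqref{e:test} and \eqref{e:radial}, we find
\[
\Big|\int(y-p)\,w_k\,d\mu\Big|\lesssim2^{-k(\alpha+1)}a_k+2^{-k(\alpha+2)}|p_k-p|.
\]
Sum over $k$. By \eqref{e:drift}, and since $\int|y|^{-s-2}d\mu\simeq1$,
\begin{equation}\label{e:bclose}
|b(0)-p|\lesssim A.
\end{equation}

\medskip\noindent{\bf $D$ is almost homogeneous about $p$.}
Let $g$ be smooth on $\R^n\sm\{0\}$, with $|\nabla^jg(y)|\lesssim|y|^{-s-j}$ for $|y|\ge1/2$ and $j=0,1,2$. We have
\[
\cL_p(\chi_kg)=\cL_{p_k}(\chi_kg)+(p_k-p)\cdot\nabla(\chi_kg).
\]
The first term on the right has Lipschitz constant $\lesssim2^{-k(s+1)}$, and its integral against $\nu_k$ vanishes by \eqref{e:flat}. Also $|\nabla(\chi_kg)|\lesssim2^{-k(s+1)}$. So \eqref{e:test} gives
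\[
\Big|\int\cL_p(\chi_kg)\,d\mu\Big|\lesssim2^{-k\alpha}a_k+2^{-k(\alpha+1)}|p_k-p|.
\]
Summing and using \eqref{e:drift}, we get $|\int\cL_pg\,d\mu|\lesssim A$.

Apply this to $g=|y|^{-s}$ and to $g=sy_i|y|^{-s-2}$, which are the values at $x=0$ of $g_x$ and $\partial_{x_i}g_x$. By \eqref{e:euler} and \eqref{e:size},
\begin{equation}\label{e:Lsmall}
|\Lambda_p(0)|+|\nabla\Lambda_p(0)|\lesssim A.
\end{equation}

\medskip\noindent{\bf Conclusion.}
By \eqref{e:Lambda} and \eqref{e:bary}, we have at every point of $\Omega$
\[
\nabla^2D\,\nabla D=\kappa\big[\nabla\Lambda_p+\nabla^2D\,(p-b)\big],
\qquad
\kappa^{-1}|\nabla D|^2-D=\Lambda_p+(p-b)\cdot\nabla D.
\]
At $0$, both right-hand sides are $O(A)$, by \eqref{e:size}, \eqref{e:bclose} and \eqref{e:Lsmall}. The first identity gives $F(0)\lesssim A$. The second gives $1\lesssim|\nabla D(0)|+A$. Multiplying this by $\wt F(0)$, and recalling that $2|\nabla D|\wt F=F$ and $\wt F\lesssim1$, we obtain $\wt F(0)\lesssim F(0)+A\lesssim A$.
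\end{proof}

\section{$E$ is a plane when $F$ vanishes}\label{s:rigid}

The converse will be reduced to the following limiting case. From now on $d$ is again allowed to be a non-integer.

\begin{thm}\label{t:rigid}
If $F=0$ on $\Omega$, then $d$ is an integer, $E$ is a $d$-plane, and $D=|\nabla D|\,\delta$.
\end{thm}

\begin{proof}
Fix $x\in\Omega$ and let $v=\nabla D(x)$. On the component $U$ of $\Omega$ that contains $x$, we have $|\nabla D|=|v|$. Integrating along the segment from $z$ to a nearest point of $E$ gives
\begin{equation}\label{e:upper}
D(z)\le|v|\,\delta(z)\quad\text{for } z\in U.
\end{equation}
In particular $v\ne0$.

The integral curve $\gamma$ of $\nabla D$ with $\gamma(0)=x$ satisfies $\gamma''=\nabla^2D\,\nabla D=0$. So $\gamma(t)=x+tv$ and $D(\gamma(t))=D(x)+t|v|^2$ as long as $\gamma$ exists. It stops exactly when it reaches $E$, that is, when $D$ reaches $0$. Hence it exists for all $t>-t_0$, where $t_0=D(x)/|v|^2$, and the point $q=x-t_0v$ satisfies
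\begin{equation}\label{e:q}
q\in E,\qquad \Lambda_q(x)=0.
\end{equation}
Also $D(x)=|v|\,|x-q|\ge|v|\,\delta(x)$, which with \eqref{e:upper} proves that $D=|\nabla D|\,\delta$.

Let $y\in E$. By \eqref{e:upper}, as $t\to+\infty$,
\[
D(x)+t|v|^2\le|v|\,|x+tv-y|=t|v|^2+(x-y)\cdot v+o(1).
\]
Thus the affine function $y\mapsto\Lambda_y(x)$ is nonnegative on $E$, while at $y=x$ it equals $-D(x)<0$. So no point $x\in\Omega$ lies in the convex hull of $E$. That is, $E$ is convex. Having empty interior, it lies in a hyperplane $\Pi$.

Now let $x\in\Omega\sm\Pi$. The line $x+\R v$ meets $\Pi$ at most once. It contains $q\in\Pi$, and by \eqref{e:bary} it contains $b(x)\in\Pi$. So $b(x)=q$, and \eqref{e:q} says that $\Lambda_{b(x)}(x)=0$. By the definition of $b(x)$, this means
\[
\int\Lambda_y(x)\,|x-y|^{-s-2}\,d\mu(y)=0.
\]
The integrand is continuous and nonnegative on $E$, so $\Lambda_y(x)=0$ for all $y\in E$. By continuity this holds for every $x\in\Omega$.

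Since $\Lambda_x(x)\ne0$, no point $x\in\Omega$ lies in the affine hull of $E$. Therefore $E$ is an affine subspace, and by \eqref{e:AR} its dimension is $d$.
\end{proof}

\section{From the weak USFE to uniform rectifiability}\label{s:converse}

\begin{thm}\label{t:converse}
If $Z(\varepsilon)$ is a Carleson set for every $\varepsilon>0$, then $d$ is an integer and $E$ is uniformly rectifiable.
\end{thm}

For $\tau>0$, let $\cB_\tau$ be the set of pairs $(Q,r)\in E\times(0,\infty)$ for which no affine $d$-plane $P$ satisfies
\[
\sup_{y\in E\cap B(Q,r)}\dist(y,P)+\sup_{y\in P\cap B(Q,r)}\dist(y,E)\le\tau r.
\]
If $d$ is not an integer, there are no $d$-planes, and $\cB_\tau=E\times(0,\infty)$.

\begin{thm}[David and Semmes {\cite[Theorem I.2.4]{DS2}}]\label{t:bwgl}
Let $d$ be an integer. Suppose that for every $\tau>0$ there is a constant $C_\tau$ such that
\begin{equation}\label{e:bwgl}
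\int_{B(X,\rho)}\int_0^\rho\mathbf 1_{\cB_\tau}(Q,r)\,\frac{dr}r\,d\mu(Q)\le C_\tau\rho^d
\quad\text{for } X\in E,\ \rho>0.
\end{equation}
Then $E$ is uniformly rectifiable.
\end{thm}

We shall verify \eqref{e:bwgl} with the help of a routine compactness lemma. Subscripts indicate the measure to which an object is attached.

\begin{lem}\label{l:compact}
Let the measures $\mu_j$ satisfy \eqref{e:AR} with the same constant, and let $0\in E_j$. Then a subsequence converges weakly. Whenever $\mu_j\rightharpoonup\mu_\infty$, the limit satisfies \eqref{e:AR}, $\delta_j\to\delta_\infty$ locally uniformly on $\R^n$, and $D_j\to D_\infty$ in $C^2_{\rm loc}(\Omega_\infty)$.
\end{lem}

\begin{proof}
The upper bound in \eqref{e:AR} gives weak compactness. The lower bound shows that every limit of points $Q_j\in E_j$, even along a subsequence, lies in $E_\infty$. Conversely, an open ball that meets $E_\infty$ has positive $\mu_j$-measure, and so meets $E_j$, for large $j$. Hence $\delta_j\to\delta_\infty$ locally uniformly, and \eqref{e:AR} passes to the limit.

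Let $x\in\Omega_\infty$ and $m\ge0$. The kernel $y\mapsto\nabla_x^m|x-y|^{-s}$ is continuous outside a small ball about $x$, which $E_j$ avoids for large $j$. The part $|y|>T$ of its integral against $\mu_j$ is $O(T^{-\alpha})$ as $T\to\infty$, uniformly in $j$. So $\nabla^mR_j(x)\to\nabla^mR_\infty(x)$. The convergence is locally uniform because $|\nabla^{m+1}R_j|\lesssim_m\delta_j^{-\alpha-m-1}$. Since $R_\infty>0$, the claim for $D_j$ follows.
\end{proof}

\begin{lem}\label{l:bad}
For every $\tau>0$ there is $\varepsilon\in(0,1)$, depending only on $\tau$, $n$, $d$, $\alpha$ and $C_0$, such that
\[
|Z(\varepsilon)\cap B(Q,r/\varepsilon)|\ge\varepsilon r^n\quad\text{for all }(Q,r)\in\cB_\tau.
\]
\end{lem}

\begin{proof}
Suppose not. After rescaling, we find measures $\mu_j$ as in Lemma \ref{l:compact} such that $(0,1)$ lies in the set $\cB_\tau$ of $E_j$, and
\[
|\{x\in\Omega_j\cap B(0,j):F_j(x)>1/j\}|<1/j.
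\]
Pass to a weakly convergent subsequence. On compact subsets of $\Omega_\infty$, the functions $F_j$ tend to $F_\infty$ uniformly and to $0$ in measure. So $F_\infty=0$. By Theorem \ref{t:rigid}, $d$ is an integer and $E_\infty$ is a $d$-plane $P$. But $\delta_j\to\dist(\cdot,P)$ uniformly on $B(0,1)$, so $(0,1)\notin\cB_\tau$ for large $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
Given $\tau$, take $\varepsilon$ from Lemma \ref{l:bad}. Let $Q\in E\cap B(X,\rho)$ and $r<\rho$. Every $x\in B(Q,r/\varepsilon)$ lies in $B(X,2\rho/\varepsilon)$ and satisfies $\varepsilon\delta(x)<r$. By Lemma \ref{l:bad} and Fubini's theorem, the left-hand side of \eqref{e:bwgl} is therefore at most
\[
\frac1\varepsilon\int_{Z(\varepsilon)\cap B(X,2\rho/\varepsilon)}\int_{\varepsilon\delta(x)}^\infty\mu(B(x,r/\varepsilon))\,\frac{dr}{r^{n+1}}\,dx
\le C_\varepsilon\int_{Z(\varepsilon)\cap B(X,2\rho/\varepsilon)}\delta^{d-n}\,dx,
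\]
where we used $d<n$. Since $Z(\varepsilon)$ is a Carleson set, \eqref{e:bwgl} holds.

If $d$ were not an integer, the left-hand side of \eqref{e:bwgl} would be infinite. So $d$ is an integer, and Theorem \ref{t:bwgl} applies.
\end{proof}

This completes the proof of Theorem \ref{t:main}. As noted in \cite{DEM}, one small value of $\tau$ suffices in Theorem \ref{t:bwgl}; see \cite[Remark II.2.5]{DS2}. Hence one value of $\varepsilon$, depending only on $n$, $d$, $\alpha$ and $C_0$, suffices in Theorem \ref{t:converse}.

\section{Non-tangential limits and rectifiability}\label{s:nt}

A blow-up of $\mu$ at $Q\in E$ is a weak limit of $\mu_{Q,r_j}$ for some sequence $r_j\to0$. As in \cite{DEM}, we combine Theorem \ref{t:rigid} with the classical description of rectifiability by blow-ups. The second half of that description is the Marstrand--Mattila criterion.

\begin{thm}[{see \cite[Theorems 4.8 and 5.1]{DeL}}]\label{t:tan}
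Let $d$ be an integer and let $\mu$ satisfy \eqref{e:AR}. If $E$ is rectifiable, then for $\mu$-almost every $Q$ the measures $\mu_{Q,r}$ converge weakly to a flat measure as $r\to0$. Conversely, if at $\mu$-almost every point all blow-ups are flat, then $E$ is rectifiable.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:nt}]
Suppose first that $\mu_{Q,r}\rightharpoonup\nu=c\H^d|_P$ as $r\to0$. By scaling, $D_\nu=L\dist(\cdot,P)$ for some constant $L$. Let $x_j\to Q$ non-tangentially, and set $r_j=|x_j-Q|$ and $\mu_j=\mu_{Q,r_j}$. The unit vectors $z_j=(x_j-Q)/r_j$ satisfy $\inf_j\delta_j(z_j)>0$. By Lemma \ref{l:compact}, they eventually stay in a compact subset of $\R^n\sm P$, and
\[
|\nabla D(x_j)|=|\nabla D_j(z_j)|\to L.
\]
With Theorem \ref{t:tan}, this proves that rectifiability gives non-tangential limits almost everywhere.

Conversely, suppose that $|\nabla D|$ has the non-tangential limit $L$ at $Q$, and let $\nu=\lim\mu_{Q,r_j}$ be a blow-up. If $z$ is outside the support of $\nu$, Lemma \ref{l:compact} shows that $Q+r_jz\to Q$ non-tangentially and that
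\[
|\nabla D_\nu(z)|=\lim_j|\nabla D(Q+r_jz)|=L.
\]
By Theorem \ref{t:rigid}, $d$ is an integer, the support of $\nu$ is a $d$-plane $P$, and $D_\nu=L\dist(\cdot,P)$.

Write $\nu=f\H^d|_P$ with $f$ bounded, and let $e$ be a unit normal to $P$. For $z\in P$ and $t>0$,
\[
L^{-\alpha}=t^\alpha R_\nu(z+te)=\int_P\frac{t^\alpha}{(t^2+|y-z|^2)^{s/2}}\,f(y)\,d\H^d(y).
\]
The kernel is a constant multiple of an approximate identity on $P$. Letting $t\to0$ shows that $f$ is constant almost everywhere. So every blow-up at $Q$ is flat, and Theorem \ref{t:tan} shows that $E$ is rectifiable.
\end{proof}

\begin{thebibliography}{CGLT}

\bibitem[Bor]{Bor} J. M. Borwein, \emph{Proximality and Chebyshev sets}, Optim. Lett. \textbf{1} (2007), 21--32.

\bibitem[CGLT]{CGLT} V. Chousionis, J. Garnett, T. Le and X. Tolsa, \emph{Square functions and uniform rectifiability}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6063--6102.

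\bibitem[DEM]{DEM} G. David, M. Engelstein and S. Mayboroda, \emph{Square functions, nontangential limits, and harmonic measure in codimension larger than 1}, Duke Math. J. \textbf{170} (2021), 455--501; arXiv:1808.08882.

\bibitem[DFM]{DFM} G. David, J. Feneuil and S. Mayboroda, \emph{Dahlberg's theorem in higher co-dimension}, J. Funct. Anal. \textbf{276} (2019), 2731--2820.

\bibitem[DS1]{DS1} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: au-del\`a des graphes lipschitziens}, Ast\'erisque \textbf{193} (1991).

\bibitem[DS2]{DS2} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. \textbf{38}, Amer. Math. Soc., 1993.

\bibitem[DeL]{DeL} C. De Lellis, \emph{Rectifiable sets, densities and tangent measures}, Zurich Lectures in Advanced Mathematics, Eur. Math. Soc., 2008.

\bibitem[EJM]{EJM} M. Engelstein, C. Jeznach and S. Mayboroda, \emph{Non-local distance functions and geometric regularity}, arXiv:2208.07342.

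\bibitem[FL]{FL} J. Feneuil and L. Li, \emph{A Green function characterization of uniformly rectifiable sets of any codimension}, arXiv:2302.14087.

\bibitem[MMV]{MMV} P. Mattila, M. Melnikov and J. Verdera, \emph{The Cauchy integral, analytic capacity, and uniform rectifiability}, Ann. of Math. (2) \textbf{144} (1996), 127--136.

\bibitem[NTV]{NTV} F. Nazarov, X. Tolsa and A. Volberg, \emph{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. \textbf{213} (2014), 237--321.

\bibitem[O]{O} OpenAI, \emph{Riesz transforms and uniform rectifiability in higher codimension}, preprint, September 2026, github.com/openai/math.

\bibitem[To]{To} X. Tolsa, \emph{Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality}, Proc. Lond. Math. Soc. (3) \textbf{98} (2009), 393--426.

\end{thebibliography}

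\end{document}
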